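\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\Cg}{\mathcal{C}^{\alpha}_{g,\mathrm{loc}}}
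\newcommand{\loc}{\mathrm{loc}}
\newcommand{\les}{\lesssim}

\begin{document}

\title[A short construction of the RDS for 3D NSE with transport noise]
{A short construction of the random dynamical system for the 3D
Navier--Stokes equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona, Hofmanov\'a, Nilssen and Rana showed that the three-dimensional
Navier--Stokes system with rough transport noise has a measurable semiflow
of maximally dissipative weak solutions, and hence generates a measurable
random dynamical system. We give a short, self-contained proof of both
results, with the same hypotheses and the same notion of solution. The rough
path analysis is reduced to one estimate, obtained by bisecting a time
interval. It needs no sewing lemma, no smallness condition and no rate of
decay for the remainder, and it yields existence, compactness and
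concatenation of solutions. The semiflow is a lexicographic minimum, whose
measurability is checked directly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To generate a random dynamical system, the solutions of a stochastic equation
must fit together into a cocycle, simultaneously for all initial conditions
and all realizations of the noise \cite{Arnold}. For stochastic PDEs one
usually removes the noise by a change of variables and then invokes
uniqueness, as in \cite{CF} for the two-dimensional Navier--Stokes system. In
three dimensions there is no uniqueness theorem to invoke. Earlier works
therefore placed the dynamics on a space of trajectories \cite{Sell,FS} or
allowed it to be set-valued \cite{MR}.

A single-valued cocycle on the state space was constructed by Cardona,
Hofmanov\'a, Nilssen and Rana \cite{CHNR} for the system
\begin{equation}\label{eq:NS}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u+(\sigma_k\cdot\nabla)u\,\dot z^k,
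\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on the torus $\bT^3$, with summation over $k=1,\dots,K$. The vector fields
$\sigma_k$ are divergence-free and have bounded derivatives up to order two.
The signal $z$ comes with a geometric $\alpha$-H\"older rough path
$\bZ=(Z,\Z)$, where $\alpha\in(\frac13,\frac12]$. Solutions are understood as
in Hofmanov\'a, Leahy and Nilssen \cite{HLN}, through an expansion of Davie's
type \cite{Davie} in the framework of unbounded rough drivers
\cite{BG,DGHT}. As in \cite{BFH,Basaric}, the state consists of the velocity
$u$ and an energy variable $E$.

Our purpose is to reprove the two main results of \cite{CHNR} by simpler
means. The first is \cite[Theorem~3.9]{CHNR}, which is
Theorem~\ref{thm:semiflow} below.

\begin{Theorem*}
There is a Borel map $U:[u_0,E_0,\bZ]\mapsto[u,E]$ whose values are weak
solutions of \eqref{eq:NS} with minimal energy and which satisfies
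\[
U\{u_0,E_0,\bZ\}(t_1+t_2)=U\{U\{u_0,E_0,\bZ\}(t_1),\tilde\bZ_{t_1}\}(t_2)
\qquad\text{for all }t_1,t_2\ge0,
\]
where $\tilde\bZ_{t_1}$ is the rough path shifted by $t_1$.
\end{Theorem*}

The second is \cite[Theorem~4.4]{CHNR}, which is Theorem~\ref{thm:rds} below.

\begin{Theorem*}
If $\bZ$ is a geometric $\alpha$-H\"older rough path cocycle, then
$\Phi(t,\omega,[u_0,E_0])=U\{u_0,E_0,\bZ(\omega)\}(t)$ is a measurable random
dynamical system.
\end{Theorem*}

The proof in \cite{CHNR} is the only one we know of. Its analytic part imports
from \cite{HLN} an existence theorem, three a priori estimates in variation
norms and a compact embedding. Its selection part carries four properties of
a set-valued map through infinitely many reductions, using results of
\cite{BFH} and two lemmas of Stroock and Varadhan \cite[Section~12.1]{SV} on
the Hausdorff metric. None of these results is used here. Beyond basic
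functional analysis and Sobolev embeddings, we need only the theorems of
Arzel\`a--Ascoli, Helly and Weierstrass.

The main simplification concerns the remainder $R$ of the expansion. The usual
argument, see \cite{DGHT,HLN}, \cite[Proposition~3.2]{HHN} and, for higher
order expansions, \cite{NV}, starts from a finite variation norm of $R$. It
bounds this norm in terms of itself by the sewing lemma, and closes the
estimate on short intervals. We observe instead that halving an interval of
length $h$, with a frequency cut-off at $\eta h^{-\alpha}$, costs a factor
$1+C\eta$ and an explicit error. If $\eta$ decreases geometrically from one
halving to the next, then the factors have a finite product and the errors are
still summable. Nothing has to be absorbed, and the only assumption on $R$ is
that its sums over fine partitions tend to zero (Lemma~\ref{lem:main}). This
assumption is evident for Galerkin approximations, and it evidently survives
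the concatenation of two solutions. Existence therefore follows from
stability, and continuation requires no computation.

The form of the resulting estimate is known. The identity \eqref{eq:deltaR},
and the use of different expressions for an increment at low and at high
frequencies, come from \cite{BG,DGHT}. Bisection is the method of Feyel, de La
Pradelle and Mokobodzki for sewing lemmas \cite{FP,FPM}. What we have not seen
elsewhere is the summable choice of $\eta$ as a substitute for absorption.

The selection principle is Krylov's \cite{Krylov}, in the deterministic form
due to Cardona and Kapitanski \cite{CK}, with the energy minimized first as in
Breit, Feireisl and Hofmanov\'a \cite{BFH}. See also \cite{BL} for measurable
flows of rough differential equations without uniqueness. Here we only shorten
the verification. Successive minimization amounts to taking one lexicographic
minimum. The semigroup property then follows from a single comparison, and
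measurability from the lower semicontinuity of real-valued functions.

Section~\ref{sec:notation} fixes the setting and the notion of solution. The
semiflow is constructed in Section~\ref{sec:semiflow}, and the random dynamical
system in Section~\ref{sec:rds}. Appendix~\ref{appx} contains the proof of the
remainder estimate; it can be read directly after Section~\ref{ss:rp}.

\section{Notation}\label{sec:notation}

Let $\T=[0,\infty)$, $\bN=\{1,2,\dots\}$, $\bN_0=\bN\cup\{0\}$ and
$\Lambda=(1-\Delta)^{1/2}$. For $\beta\in\bR$, the space $\bH^\beta$ consists of
the divergence-free $\bR^3$-valued distributions $f$ on $\bT^3$ with
$|f|_\beta:=|\Lambda^\beta f|_{L^2}<\infty$. The $L^2$ pairing $(\cdot,\cdot)$
identifies $\bH^{-\beta}$ with the dual of $\bH^\beta$. A closed ball of $\bH^0$
is compact in $\bH^{-1}$, and on it the weak topology of $\bH^0$ agrees with the
topology of $\bH^{-1}$. The symbol $\les$ means inequality up to a constant
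factor.

\subsection{Helmholtz--Leray projection}

Let $P$ be the projection onto divergence-free fields. Applying it to
\eqref{eq:NS} gives
\begin{equation}\label{eq:PNS}
\partial_tu=F(u)+L_ku\,\dot z^k,\qquad
F(v):=\Delta v-P[(v\cdot\nabla)v],\qquad L_kv:=P[(\sigma_k\cdot\nabla)v].
\end{equation}
As in \cite{CHNR}, this is the equation we solve. The operator $L_k$ is
skew-symmetric and bounded from $\bH^{j+1}$ to $\bH^j$ for $j=0,1,2$. By duality,
\begin{equation}\label{eq:L}
|L_kf|_{-j-1}\les|f|_{-j},\qquad j=0,1,2.
\end{equation}
For $v\in\bH^1$ and $\phi\in\bH^2$ we have
$(F(v),\phi)=(v,\Delta\phi)+\int v\otimes v:\nabla\phi$. H\"older's inequality
with exponents $2,4,4$ and the embedding $H^1\subset L^4$ give
\begin{equation}\label{eq:F}
|F(v)-F(v')|_{-2}\les(1+|v|_1+|v'|_1)\,|v-v'|_0,\qquad v,v'\in\bH^1.
\end{equation}
Moreover $F(0)=0$, and $(F(v),v)=-|\nabla v|_0^2$ for smooth $v\in\bH^0$.

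\subsection{Frequency cut-offs}

For $N\in(0,\infty]$, let $\Pi_N$ be the projection onto the Fourier modes on
which $\Lambda\le N$, so that $\Pi_\infty$ is the identity. On each $\bH^\beta$
these projections have norm at most one and converge strongly to the identity as
$N\to\infty$. For finite $N$, Parseval's identity gives
\begin{equation}\label{eq:cut}
|\Pi_Nf|_{-j}\le N^{i-j}|f|_{-i}\quad(i\ge j),\qquad
|(1-\Pi_N)f|_{-j}\le N^{i-j}|f|_{-i}\quad(i\le j).
\end{equation}

\subsection{Rough path theory}\label{ss:rp}

Fix $\alpha\in(\frac13,\frac12]$. For a family $\bZ=(Z_{st},\Z_{st})_{0\le s\le t}$
in $\bR^K\times\bR^{K\times K}$ that vanishes for $s=t$, put
\[
\|\bZ\|_T:=\sup_{0\le s<t\le T}\frac{|Z_{st}|}{(t-s)^\alpha}
+\sup_{0\le s<t\le T}\frac{|\Z_{st}|}{(t-s)^{2\alpha}}.
\]
The lift of a smooth path $z$ is given by $Z_{st}=z_t-z_s$ and
$\Z^{jk}_{st}=\int_s^t(z^j_r-z^j_s)\dot z^k_r\,dr$. A \emph{geometric
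$\alpha$-H\"older rough path} is a family $\bZ$ which, for every $T$, is a limit
of such lifts with respect to $\|\cdot\|_T$. These seminorms make the set $\Cg$
of geometric rough paths a separable metrizable space. It is preserved by the
shifts $(\tilde\bZ_T)_{st}:=\bZ_{T+s,T+t}$. For $s\le m\le t$, its elements
satisfy Chen's relations $Z_{st}=Z_{sm}+Z_{mt}$ and
$\Z_{st}=\Z_{sm}+\Z_{mt}+Z_{sm}\otimes Z_{mt}$. Hence the operators
\[
A^1_{st}:=Z^k_{st}L_k,\qquad A^2_{st}:=\Z^{jk}_{st}L_kL_j
\]
satisfy
\begin{equation}\label{eq:chen}
A^1_{st}=A^1_{sm}+A^1_{mt},\qquad A^2_{st}=A^2_{sm}+A^2_{mt}+A^1_{mt}A^1_{sm}.
\end{equation}
By \eqref{eq:L}, for $0\le s\le t\le T$,
\begin{equation}\label{eq:A}
|A^i_{st}f|_{-j-i}\le M(t-s)^{i\alpha}|f|_{-j},\qquad i=1,2,\quad j=0,\dots,3-i,
\end{equation}
where $M$ depends only on the $\sigma_k$ and on an upper bound for $\|\bZ\|_T$.

A \emph{control} is a continuous function $\omega(s,t)\ge0$ of $s\le t$ with
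$\omega(s,s)=0$ and $\omega(s,m)+\omega(m,t)\le\omega(s,t)$. Controls serve only
to match our argument with the definition in \cite{CHNR}.

\subsection{Definition of weak solution}

The state space and the space of data are
\[
\bD:=\{[x,e]\in\bH^0\times[0,\infty):\tfrac12|x|_0^2\le e\},\qquad
\bY:=\bD\times\Cg,
\]
where $\bH^0$ carries its norm topology.

\begin{Definition}[Weak solution]\label{def:sol}
A \emph{weak solution} of \eqref{eq:PNS} with data $y=[u_0,E_0,\bZ]\in\bY$ is a
pair $w=[u,E]$ with the following properties.
\begin{enumerate}[(a)]
\item The path $u:\T\to\bH^0$ is weakly continuous, starts at $u_0$, and lies in
$L^2_\loc(\T;\bH^1)\cap L^\infty_\loc(\T;\bH^0)$.
\item The function $E:\T\to[0,\infty)$ is left-continuous, $E(0)=E_0$, and
$E(t)=\frac12|u_t|_0^2$ for almost every $t$.
\item $E(t)+\int_s^t|\nabla u_r|_0^2\,dr\le E(s)$ for all $0\le s\le t$.
\item With $b=F(u)$, the remainder
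\begin{equation}\label{eq:R}
R_{st}:=u_t-u_s-\int_s^tb_r\,dr-A^1_{st}u_s-A^2_{st}u_s
\end{equation}
has locally finite $\frac p3$-variation in $\bH^{-3}$, where $p=1/\alpha$. That
is, there are a control $\varpi$ and $\ell>0$ such that each $[0,T]$ carries a
control $\omega$ with $|R_{st}|_{-3}\le\omega(s,t)^{3\alpha}$ whenever
$\varpi(s,t)\le\ell$.
\end{enumerate}
We write $w(t)=[u_t,E(t)]$, and $\clU[y]$ for the set of weak solutions with
data $y$.
\end{Definition}

By (a) alone, $u$ is continuous in $\bH^{-1}$, so $R$ is continuous in $\bH^{-3}$
and vanishes on the diagonal.

\begin{Remark}
This is \cite[Definition~2.5]{CHNR}, with a fixed representative of the energy.
In that paper $E$ is a non-increasing function, the state at time $t$ is
$[u_t,E(t-)]$, and the datum $E_0$ plays the role of $E(0-)$. Our $E(t)$ is
this $E(t-)$. The energy inequality is written there as
\[
[E\psi]_{\tau_1-}^{\tau_2+}-\int_{\tau_1}^{\tau_2}E\psi'\,dt
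+\int_{\tau_1}^{\tau_2}\psi\,|\nabla u|_0^2\,dt\le0,
\qquad0\le\psi\in C^1_c(\T),\quad0\le\tau_1\le\tau_2.
\]
The left-hand side is the integral of $\psi$ over $[\tau_1,\tau_2]$ against the
measure $\nu=dE+|\nabla u|_0^2\,dt$. So this inequality says that $\nu\le0$,
and (c) is the equivalent statement that $\nu([s,t))\le0$ for all $s\le t$.
\end{Remark}

Approach $t>0$ from the left through times at which $E=\frac12|u|_0^2$. Weak
lower semicontinuity of the norm, together with (c), gives
\begin{equation}\label{eq:energy}
\tfrac12|u_t|_0^2\le E(t)\le E_0\quad\text{for all }t\in\T,\qquad
\int_0^\infty|\nabla u_r|_0^2\,dr\le E_0.
\end{equation}
In particular $w(t)\in\bD$ for every $t$.

We treat Galerkin approximations at the same time as solutions. For
$N\in(0,\infty]$, replace $L_k$ by $\Pi_NL_k$ in $A^1$ and $A^2$, and take
$b=\Pi_NF(u)$. We call this the equation \emph{of level $N$} and denote its
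solution set by $\clU_N[y]$, so that $\clU_\infty=\clU$. Relations
\eqref{eq:chen}, \eqref{eq:A} and \eqref{eq:energy} hold at every level, with
the same constants.

Call $R$ \emph{negligible} if, for every $T$,
\begin{equation}\label{eq:negl}
\lim_{\varepsilon\to0}\ \sup\sum_i|R_{s_it_i}|_{-3}=0,
\end{equation}
where the supremum is over finite families of non-overlapping intervals
$[s_i,t_i]\subset[0,T]$, each of length at most $\varepsilon$.

\begin{Proposition}\label{prop:equiv}
Let $u$ satisfy {\rm(a)}. At any level $N$, condition {\rm(d)} is equivalent to
each of the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item $R$ is negligible.
\item For every $T$ there is a constant $C$ such that
\begin{equation}\label{eq:bound}
|R_{st}|_{-3}\le C\Big((t-s)^{3\alpha}+(t-s)^\alpha\int_s^t|b_r|_{-2}\,dr\Big),
\qquad0\le s\le t\le T.
\end{equation}
\end{enumerate}
In that case $C$ can be chosen to depend only on $\alpha$, the $\sigma_k$, and
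upper bounds for $\|\bZ\|_T$ and $\sup_{t\le T}|u_t|_0$.
\end{Proposition}

\begin{proof}
Assume (d). Controls are uniformly continuous on $[0,T]$. So for small
$\varepsilon$ the sum in \eqref{eq:negl} is at most
$\omega(0,T)\sup_{t-s\le\varepsilon}\omega(s,t)^{3\alpha-1}$, and this tends to
zero. Thus (i) holds.

That (i) implies (ii), with the stated constant, is Lemma~\ref{lem:main}. It
applies because $b\in L^2_\loc(\T;\bH^{-2})$ by \eqref{eq:F}.

Finally, $\rho(s,t)=\int_s^t(1+|b_r|_{-2})\,dr$ is a control. Since
$1+\alpha\ge3\alpha$, (ii) gives
$|R|_{-3}\les\rho^{3\alpha}+\rho^{1+\alpha}\les\rho^{3\alpha}$ on $[0,T]$. This
is (d), with $\omega$ a multiple of $\rho$ and any $\varpi$ and $\ell$.
\end{proof}

\section{Semiflow selection}\label{sec:semiflow}

Solutions are regarded as points of the separable metrizable space
\[
\bX:=C_\loc(\T;\bH^{-1})\times L^1_\loc(\T;\bR).
\]

\begin{Definition}[Admissible weak solution]
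A solution $[u,E]\in\clU[y]$ is \emph{admissible} if every $[u',E']\in\clU[y]$
with $E'(t\pm)\le E(t\pm)$ for all $t>0$ satisfies $E'=E$.
\end{Definition}

\begin{Definition}[Semiflow selection]
A \emph{semiflow selection} is a Borel map $U:\bY\to\bX$ such that, for all
$y=[u_0,E_0,\bZ]\in\bY$ and all $T,t\in\T$,
\begin{equation}\label{eq:semigroup}
U\{y\}\in\clU[y],\qquad U\{y\}(T+t)=U\{U\{y\}(T),\tilde\bZ_T\}(t).
\end{equation}
\end{Definition}

\subsection{Sequential stability and existence}

\begin{Theorem}\label{thm:stab}
Let $y^n\to y$ in $\bY$ and let $w^n\in\clU_{N_n}[y^n]$, where $N_n\to\infty$
and the value $N_n=\infty$ is allowed. Then a subsequence of $(w^n)$ converges
in $\bX$ to an element of $\clU[y]$.
\end{Theorem}

\begin{proof}
Write $w^n=[u^n,E^n]$, $y=[u_0,E_0,\bZ]$ and $b^n=\Pi_{N_n}F(u^n)$, and let
$R^n$ be the remainder of $u^n$. The constants below may depend on an arbitrary
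$T>0$, but not on $n$.

\emph{The velocity.} By \eqref{eq:energy}, the paths $u^n$ stay in a fixed ball
of $\bH^0$ and are bounded in $L^2(0,T;\bH^1)$. By \eqref{eq:F}, the $b^n$ are
bounded in $L^2(0,T;\bH^{-2})$, so $\int_s^t|b^n_r|_{-2}\,dr\les(t-s)^{1/2}$.
Proposition~\ref{prop:equiv} gives \eqref{eq:bound} for $R^n$ with a constant
independent of $n$. Hence \eqref{eq:R} and \eqref{eq:A} yield
$|u^n_t-u^n_s|_{-3}\les(t-s)^\alpha$, and by interpolation
\[
|u^n_t-u^n_s|_{-1}\le|u^n_t-u^n_s|_0^{2/3}\,|u^n_t-u^n_s|_{-3}^{1/3}
\les(t-s)^{\alpha/3},\qquad0\le s\le t\le T.
\]
By the Arzel\`a--Ascoli theorem, $u^n\to u$ in $C_\loc(\T;\bH^{-1})$ along a
subsequence. The limit stays in the same ball, and the convergence also holds
weakly in $L^2(0,T;\bH^1)$. Thus $u$ satisfies (a). Since
$|f|_0^2\le|f|_{-1}|f|_1$, we have $u^n\to u$ strongly in $L^2(0,T;\bH^0)$.

\emph{The equation.} By \eqref{eq:F} and the Cauchy--Schwarz inequality,
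$F(u^n)\to F(u)$ in $L^1(0,T;\bH^{-2})$. The contractions $\Pi_{N_n}$ converge
strongly to the identity, so $b^n\to F(u)$ in the same space. For the same
reason, \eqref{eq:L} and the convergence $u^n_s\to u_s$ in $\bH^{-1}$ give
\[
\Pi_{N_n}L_ju^n_s\to L_ju_s\ \text{ in }\bH^{-2},\qquad
\Pi_{N_n}L_k\Pi_{N_n}L_ju^n_s\to L_kL_ju_s\ \text{ in }\bH^{-3}.
\]
The rough paths converge as well. Therefore $R^n_{st}$ converges in $\bH^{-3}$
to the remainder $R_{st}$ of $u$, and \eqref{eq:bound} passes to the limit.
Proposition~\ref{prop:equiv} gives (d).

\emph{The energy.} The $E^n$ are non-increasing and uniformly bounded. By
Helly's theorem, a further subsequence converges at every point, and hence in
$L^1_\loc$, to a function $\bar E$ with $\bar E(0)=E_0$. The strong convergence
of $u^n$ shows that $\bar E=\frac12|u|_0^2$ almost everywhere, and weak lower
semicontinuity gives (c) for $\bar E$. Put $E(0)=E_0$ and $E(t)=\bar E(t-)$ for
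$t>0$. This changes $\bar E$ on a countable set and preserves (c). Hence
$[u,E]\in\clU[y]$.
\end{proof}

\begin{Corollary}\label{cor:exist}
The set $\clU[y]$ is non-empty for every $y=[u_0,E_0,\bZ]\in\bY$.
\end{Corollary}

\begin{proof}
Choose smooth paths $z^n:\T\to\bR^K$ whose lifts satisfy
$\|\bZ^n-\bZ\|_n\le1/n$. Then $y^n=[\Pi_nu_0,E_0,\bZ^n]$ converges to $y$. In
the finite-dimensional space $\Pi_n\bH^0$, solve
\[
\dot u^n=\Pi_nF(u^n)+\Pi_nL_ku^n\,\dot z^{n,k},\qquad u^n_0=\Pi_nu_0.
\]
As $L_k$ is skew-symmetric, $\frac{d}{dt}\frac12|u^n|_0^2=-|\nabla u^n|_0^2$.
So the solution is global, and (a)--(c) hold with $E^n(0)=E_0$ and
$E^n(t)=\frac12|u^n_t|_0^2$ for $t>0$. Its remainder at level $n$ is
\[
\int_s^t\Pi_nL_k(u^n_r-u^n_s)\,\dot z^{n,k}_r\,dr
-\Z^{n,jk}_{st}\,\Pi_nL_k\Pi_nL_ju^n_s.
\]
For fixed $n$ this is $O((t-s)^2)$ on bounded intervals, hence negligible. Thus
$[u^n,E^n]\in\clU_n[y^n]$, and Theorem~\ref{thm:stab} applies.
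\end{proof}

\subsection{Shift invariance and continuation}

Let $S_Tw:=w(T+\cdot)$. If $v(0)=w(T)$, let $w\cup_Tv$ be the path that equals
$w$ on $[0,T]$ and $v(\cdot-T)$ on $[T,\infty)$.

\begin{Lemma}\label{lem:glue}
Let $y=[u_0,E_0,\bZ]$, $w\in\clU[y]$, $T\ge0$ and $y'=[w(T),\tilde\bZ_T]$. Then
$S_Tw\in\clU[y']$, and $w\cup_Tv\in\clU[y]$ for every $v\in\clU[y']$.
\end{Lemma}

\begin{proof}
By \eqref{eq:energy}, $y'\in\bY$. Both paths inherit (a)--(c); for (c) across
the time $T$, add the inequalities on $[s,T]$ and $[T,t]$. By
Proposition~\ref{prop:equiv}, it remains to see that the remainders are
negligible. The remainder of $S_Tw$ is a shift of that of $w$. For $w\cup_Tv$,
at most one interval in \eqref{eq:negl} has $T$ in its interior. Its
contribution tends to zero with $\varepsilon$, because the remainder is
continuous and vanishes on the diagonal. Every other term is a value of the
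remainder of $w$ or of $v$, and these are negligible.
\end{proof}

\subsection{The selection}

Let $(\lambda_j,e_j)_{j\ge1}$ enumerate all pairs consisting of a positive
integer and an element of a fixed orthonormal basis of $\bH^0$, and put
$\lambda_0=1$. For a solution $w=[u,E]$, define
$I(w)=(I_j(w))_{j\ge0}\in\bR^{\bN_0}$ by
\[
I_0(w):=\int_0^\infty e^{-t}E(t)\,dt,\qquad
I_j(w):=\int_0^\infty e^{-\lambda_jt}(u_t,e_j)\,dt\quad(j\ge1).
\]
We give $\bR^{\bN_0}$ the product topology and the lexicographic order: $a<a'$
if the first non-zero coordinate of $a-a'$ is negative.

The map $I$ is injective on each $\clU[y]$. Indeed, suppose that
$I([u,E])=I([u',E'])$, and let $g(t)=(u_t-u'_t,e)$ for a basis vector $e$. Then
$g$ is bounded and continuous, and $\int_0^1x^{k-1}g(-\log x)\,dx=0$ for all
$k\in\bN$. Polynomials are dense in $L^2(0,1)$, so $g=0$. Hence $u=u'$, and
$E=E'$ by (b).

By \eqref{eq:energy}, the tails of the integrals $I_j$ are uniformly small when
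$E_0$ is bounded. Theorem~\ref{thm:stab} therefore has the following
consequence.
\begin{enumerate}[label={\bf(C)}]
\item\label{C} If $y^n\to y$ and $w^n\in\clU[y^n]$, then there is $w\in\clU[y]$
such that, along a subsequence, $w^n\to w$ in $\bX$ and $I(w^n)\to I(w)$.
\end{enumerate}

\begin{Theorem}\label{thm:semiflow}
For every $y\in\bY$, exactly one solution $U\{y\}\in\clU[y]$ minimizes $I$ in
the lexicographic order. The map $U$ is a semiflow selection, and each $U\{y\}$
is admissible.
\end{Theorem}

\begin{proof}
\emph{Construction.} By Corollary~\ref{cor:exist} and \ref{C}, the set
$I(\clU[y])$ is non-empty and compact. For $j\ge0$ and
$a=(a_0,\dots,a_{j-1})\in\bR^j$, let
\[
G_j(y,a):=\min\{I_j(w):w\in\clU[y],\ I_i(w)=a_i\text{ for all }i<j\},
\]
with $\min\emptyset=+\infty$. Define recursively
\begin{equation}\label{eq:mu}
\mu_j(y):=G_j(y,\mu_0(y),\dots,\mu_{j-1}(y)).
\end{equation}
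The points of $I(\clU[y])$ that begin with $\mu_0(y),\dots,\mu_j(y)$ form
non-empty compact sets, decreasing in $j$. So $\mu(y)=(\mu_j(y))_{j\ge0}$
belongs to $I(\clU[y])$, and by construction it is the least element. Since $I$
is injective, there is exactly one $U\{y\}\in\clU[y]$ with $I(U\{y\})=\mu(y)$.

\emph{Admissibility.} Let $[u,E]=U\{y\}$, and let $[u',E']\in\clU[y]$ satisfy
$E'\le E$. As $U\{y\}$ minimizes $I_0$, we have $E'=E$ almost everywhere, and
then everywhere by (b).

\emph{Semigroup property.} Let $w=U\{y\}$, $y'=[w(T),\tilde\bZ_T]$ and
$v=U\{y'\}$. By Lemma~\ref{lem:glue}, $S_Tw\in\clU[y']$ and
$w\cup_Tv\in\clU[y]$. For every $j$,
\[
I_j(w\cup_Tv)-I_j(w)=e^{-\lambda_jT}\big(I_j(v)-I_j(S_Tw)\big).
\]
If $v\ne S_Tw$, then $I(v)<I(S_Tw)$, and therefore $I(w\cup_Tv)<I(w)$. This
contradicts the minimality of $w$. Hence $S_Tw=v$, which is
\eqref{eq:semigroup}.

\emph{Measurability.} Suppose that $(y^n,a^n)\to(y,a)$ and
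$G_j(y^n,a^n)\le c<\infty$. Applying \ref{C} to the minimizers gives
$G_j(y,a)\le c$. So $G_j$ is lower semicontinuous, and by \eqref{eq:mu} and
induction every $\mu_j$ is Borel. As the spaces are separable, the map
$y\mapsto(y,\mu(y))$ is Borel from $\bY$ to $\bY\times\bR^{\bN_0}$. Now let
$Q\subset\bX$ be closed. By \ref{C} again, the set
\[
\Gamma_Q:=\{(y,I(w)):y\in\bY,\ w\in\clU[y]\cap Q\}
\]
is closed. Since $I$ is injective on $\clU[y]$, we have
$U^{-1}(Q)=\{y:(y,\mu(y))\in\Gamma_Q\}$, which is a Borel set.
\end{proof}

\section{Random dynamical system}\label{sec:rds}

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\T})$ be a measurable metric
dynamical system. This means that $(t,\omega)\mapsto\theta_t\omega$ is
measurable, $\theta_0=\mathrm{id}$, $\theta_{s+t}=\theta_t\circ\theta_s$, and
each $\theta_t$ preserves $\mathbb P$.

\begin{Definition}[{\cite[Definition~1.1.1]{Arnold}}]
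A \emph{measurable random dynamical system} on $\bD$ is a map
$\Phi:\T\times\Omega\times\bD\to\bD$ which is measurable with respect to
$\mathcal B(\T)\otimes\mathcal F\otimes\mathcal B(\bD)$ and satisfies
\[
\Phi(0,\omega)=\mathrm{id}_{\bD},\qquad
\Phi(t+s,\omega)=\Phi(t,\theta_s\omega)\circ\Phi(s,\omega)
\qquad\text{for all }s,t\in\T,\ \omega\in\Omega.
\]
\end{Definition}

Following \cite{BRS}, a \emph{geometric $\alpha$-H\"older rough path cocycle} is
a measurable map $\bZ:\Omega\to\Cg$ with
$\bZ_{s,s+t}(\omega)=\bZ_{0,t}(\theta_s\omega)$ for all $s$, $t$ and $\omega$.

\begin{Theorem}\label{thm:rds}
Let $\bZ$ be a geometric $\alpha$-H\"older rough path cocycle, with
$\alpha\in(\frac13,\frac12]$. Then
\[
\Phi(t,\omega,[u_0,E_0]):=U\{u_0,E_0,\bZ(\omega)\}(t)
\]
is a measurable random dynamical system on $\bD$. Its trajectories are
admissible weak solutions of \eqref{eq:PNS}.
\end{Theorem}

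\begin{proof}
By \eqref{eq:energy}, $\Phi$ takes values in $\bD$, and $\Phi(0,\omega)$ is the
identity by Definition~\ref{def:sol}. We have
\[
\bZ_{T+s,T+t}(\omega)=\bZ_{0,t-s}(\theta_s\theta_T\omega)=\bZ_{st}(\theta_T\omega),
\]
that is, $\tilde\bZ_T(\omega)=\bZ(\theta_T\omega)$. So the cocycle identity is
\eqref{eq:semigroup}.

It remains to prove joint measurability, and we may restrict ourselves to
$t>0$. Every solution $[u,E]$ satisfies
\[
[u_t,E(t)]=\lim_{n\to\infty}\Big[\Pi_nu_t,\ \frac nt\int_{t-t/n}^tE(r)\,dr\Big]
\qquad\text{in }\bH^0\times\bR.
\]
For fixed $n$, the expression on the right is a continuous function of
$(t,[u,E])\in(0,\infty)\times\bX$. By Theorem~\ref{thm:semiflow}, the map
$(\omega,[u_0,E_0])\mapsto U\{u_0,E_0,\bZ(\omega)\}\in\bX$ is measurable. Thus
$\Phi$ is a pointwise limit of jointly measurable maps.
\end{proof}

\appendix
\section{A priori estimate}\label{appx}

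\begin{Lemma}\label{lem:main}
Let $A^1,A^2$ be families of linear operators satisfying \eqref{eq:chen} and
\eqref{eq:A} on $[0,T]$. Let $b\in L^1(0,T;\bH^{-2})$, and let
$u:[0,T]\to\bH^0$ satisfy $|u_t|_0\le M$ for all $t$. If the remainder $R$
defined by \eqref{eq:R} satisfies \eqref{eq:negl}, then it satisfies
\eqref{eq:bound}, with a constant depending only on $M$ and $\alpha$.
\end{Lemma}

\begin{proof}
\emph{Step 1: one bisection.} Let $[a,c]\subset[0,T]$ have length $h>0$ and
midpoint $m$, and let $\eta\in(0,1]$. We claim that
\begin{equation}\label{eq:onestep}
|R_{ac}-R_{am}-R_{mc}|_{-3}\le C_0\Big(\eta^{-2}h^{3\alpha}
+h^\alpha\int_a^c|b_r|_{-2}\,dr+\eta\,|R_{am}|_{-3}\Big),
\end{equation}
where $C_0$ depends only on $M$. By \eqref{eq:R}, the four terms
\[
f_0=u_m-u_a,\qquad f_1=-A^1_{am}u_a,\qquad
f_2=-A^2_{am}u_a-\int_a^mb_r\,dr,\qquad f_3=-R_{am}
\]
add up to zero, and $f_i\in\bH^{-i}$. By \eqref{eq:chen},
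\begin{equation}\label{eq:deltaR}
R_{ac}-R_{am}-R_{mc}=(A^1_{mc}+A^2_{mc})(u_m-u_a)-A^1_{mc}A^1_{am}u_a
=A^2_{mc}f_0+A^1_{mc}(f_0+f_1).
\end{equation}
Take $N=\eta h^{-\alpha}$. Since the $f_i$ add up to zero,
\[
f_0=(1-\Pi_N)f_0-\Pi_N(f_1+f_2+f_3),\qquad
f_0+f_1=(1-\Pi_N)(f_0+f_1)-\Pi_N(f_2+f_3).
\]
So \eqref{eq:cut} gives $|f_0|_{-1}\le N^{-1}\Sigma$ and
$|f_0+f_1|_{-2}\le N^{-2}\Sigma$, where
\[
\Sigma:=\sum_{i=0}^3N^i|f_i|_{-i}
\les1+N^2\int_a^c|b_r|_{-2}\,dr+N^3|R_{am}|_{-3}.
\]
The last bound uses \eqref{eq:A} and $Nh^\alpha\le1$. By the same two facts, the
$\bH^{-3}$ norm of \eqref{eq:deltaR} is at most
\[
M(h^{2\alpha}N^{-1}+h^\alpha N^{-2})\,\Sigma\le2Mh^\alpha N^{-2}\,\Sigma.
\]
As $h^\alpha N^{-2}=\eta^{-2}h^{3\alpha}$ and $h^\alpha N=\eta$, this proves
\eqref{eq:onestep}.

\emph{Step 2: iteration.} Fix $s<t$ in $[0,T]$. Divide $[s,t]$ into $2^n$ equal
intervals $[a,c]$, and put
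\[
V_n:=\sum_{[a,c]}|R_{ac}|_{-3},\qquad
W:=(t-s)^{3\alpha}+(t-s)^\alpha\int_s^t|b_r|_{-2}\,dr.
\]
Sum \eqref{eq:onestep} over these intervals, with $h=2^{-n}(t-s)$ and
\[
\eta=\eta_n:=2^{-n(\alpha-1/3)}.
\]
Since $2^n\eta_n^{-2}2^{-3\alpha n}=\eta_n$ and $2^{-\alpha n}\le\eta_n$, we
obtain $V_n\le V_{n+1}+C_0\eta_n(W+V_{n+1})$, that is,
\[
V_n+W\le(1+C_0\eta_n)(V_{n+1}+W).
\]
By \eqref{eq:negl}, $V_n\to0$. Therefore
\[
|R_{st}|_{-3}=V_0\le W\prod_{n\ge0}(1+C_0\eta_n),
\]
and the product is finite because $\alpha>\frac13$.
\end{proof}

\end{document}
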